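\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,longtable}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tp}{\mathtt{p}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\tA}{\tilde A}

\begin{document}
\title{When is the image of the parabolic Hitchin map an affine space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple group and every parabolic subgroup, we decide whether the image of the strongly parabolic Hitchin map is an affine space. Either it is defined by bounds on the poles of suitable basic invariants, or it is singular. We list the parabolics of each kind and compute the bounds. This settles the types $F_4$, $E_6$, $E_7$, $E_8$, and gives the exact range of validity of a formula of Baraglia and Kamgarpour. We obtain the same classification for residues in an arbitrary nilpotent orbit closure.
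\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariants of a strongly parabolic Higgs field are differentials with poles at the marked points, and it is natural to ask which differentials occur. Baraglia and Kamgarpour \cite{BK} described the closure of this set for the classical groups and $G_2$. Apart from some parabolics in type $D$, it is defined by pole orders, which are read off from the degrees of the Levi subgroup. Here we find all cases, in all types, in which a description of this kind exists. We begin with the local problem.

\subsection{Main local result}
Let $G$ be a simple simply connected complex group of rank $n$, with Lie algebra $\fg$, Cartan subalgebra $\ft$, root system $\Phi$ and Weyl group $W$. Put $\cR=\bC[\fg]^G=\bC[\ft]^W$ and $\fc=\operatorname{Spec}\cR$. By \emph{generators} we mean free homogeneous generators $Q_1,\dots,Q_n$ of $\cR$; their degrees are $d_1,\dots,d_n$. Let $\cO=\bC[\![t]\!]$ and $\cK=\bC(\!(t)\!)$. The local Hitchin map is $\chi:\fg(\cK)\to\fc(\cK)$, and a choice of generators identifies its target with $\cK^n$. For a parabolic subalgebra $\fp=\fl\oplus\fn$, the local Higgs fields form the space $\tp^\perp=t^{-1}\fn\oplus\fg(\cO)$.

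The sets we consider are defined modulo a high power of $t$, and the words closed, smooth and codimension refer to such a truncation. In type $D$ we write $\fl=\mathfrak{gl}_{r_1}\times\dots\times\mathfrak{gl}_{r_p}\times\mathfrak{so}_{2s}$ with $s\ne1$. We put $r_0=2s$ if $s>0$, and $r_0=\min_{i\ge1} r_i$ if $s=0$. Exceptional Levi subalgebras and nilpotent orbits carry their Bala--Carter names \cite{CMc}.

\begin{thm}\label{t:par}
The set $\chi(\tp^\perp)$ is closed. It is singular exactly for the following $\fl$:
\begin{itemize}
\item[$D_n$:] some odd $j$ with $r_0<j\le\max r_i$ is not among $r_1,\dots,r_p$, unless $s=0$ and all $r_i$ lie in $\{2k,2k+2\}$ for some $k$;
\item[$E_6$:] $A_3$, $A_4$, $D_4$, $D_5$;
\item[$E_7$:] $A_3$, $A_4$, $A_4+A_1$, $A_5'$, $D_4$, $D_4+A_1$, $D_5$, $D_5+A_1$, $E_6$;
\item[$E_8$:] $A_3$, $A_3+A_2$, $A_4$, $A_4+A_1$, $A_5$, $A_6$, $A_6+A_1$, and all proper $\fl$ containing $D_4$.
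\end{itemize}
In every other case there are generators $Q_i$ and integers $m_i$ such that
\begin{equation}\label{e:main}
\chi(\tp^\perp)=\bigoplus_{i=1}^n t^{-d_i+m_i}\cO .
\end{equation}
When \eqref{e:main} holds, the $m_i$ are the degrees of $\fl$ in some order, with exactly these exceptions:
\begin{itemize}
\item[$D_n$:] $s>0$ and $\max r_i>2s$; or $s=0$ and the $r_i$ take at least two odd values;
\item[$F_4$:] $B_2$;
\item[$E_6$:] $A_2$, $A_3+A_1$;
\item[$E_7$:] $A_2$, $A_2+A_1$, $(A_3+A_1)'$;
\item[$E_8$:] $A_2$, $A_2+A_1$, $2A_2$, $A_3+A_1$, $A_3+2A_1$, $A_4+2A_1$, $A_5+A_1$.
\end{itemize}
In the exceptional types the $m_i$ are listed in Table \ref{tab:good}.
\end{thm}

We deduce this from a theorem about all nilpotent orbits. For an orbit $\bO=G\cdot e$, put
\[
Z_\bO=\chi\big(\overline\bO+t\fg(\cO)\big)\subseteq\fc(\cO),\qquad b_\bO=\tfrac12(\dim\fg_e-n).
\]
If $\bO$ is the Richardson orbit of $\fp$, then $\overline\bO=G\cdot\fn$, so $\chi(t\tp^\perp)=Z_\bO$. Call an even part of a partition \emph{exposed} if the number of larger odd parts is even.

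\begin{thm}\label{t:orb}
The following conditions on $\bO$ are equivalent.
\begin{enumerate}
\item[(i)] $Z_\bO=\bigoplus_i t^{m_i}\cO$ for some generators and some integers $m_i$.
\item[(ii)] $Z_\bO$ is smooth.
\item[(iii)] $e$ has a good generating system in the sense of \cite{PPY}, that is, generators whose orders of vanishing at $e$ add up to $b_\bO+n$.
\end{enumerate}
They hold for exactly the following orbits:
\begin{itemize}
\item in types $A$ and $C$, all orbits;
\item in types $B$ and $D$, those whose exposed Jordan blocks all have maximal size, and in type $D$ also those of Jordan type $((2a)^{2k},(2b)^2)$ with $a>b$;
\item in the exceptional types, the zero orbit and the orbits of Table \ref{tab:good}. These are all $5$ orbits of $G_2$, $13$ of the $16$ in $F_4$, $15$ of the $21$ in $E_6$, $29$ of the $45$ in $E_7$, and $25$ of the $70$ in $E_8$.
\end{itemize}
\end{thm}

We call these orbits \emph{good}, the others \emph{bad}, and the $m_i$ the \emph{exponents}.

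\begin{exam}
In $F_4$ the degrees are $2,6,8,12$, and \eqref{e:main} holds for every parabolic. For $\fl=B_2$ the exponents are $1,2,2,3$, whereas the degrees of $\fl$ are $1,1,2,4$. In $E_7$ with $\fl=A_5''$, the invariants of degrees $10$ and $12$ have exponents $4$ and $3$. So the degrees of $\fl$ need not be matched with those of $\fg$ in increasing order.
\end{exam}

\begin{rem}
Several parts of these statements were known. In types $A$, $B$, $C$, $G_2$, and in type $D$ when $2s\ge\max(r_i,4)$, formula \eqref{e:main} for the closure is the main theorem of \cite{BK}. That paper also found the singularities in type $D$. They were studied further in \cite{BDDP}, and Wang, Wen and Wen \cite{WWW} give a smoothness criterion for all orbits of type $D$.

Condition (iii) is proved in \cite{PPY} for types $A$ and $C$, for some orthogonal orbits, and for the minimal orbit outside $E_8$. It fails for the minimal orbit of $E_8$ \cite{PPY,Yak}. Charbonnel and Moreau \cite{CM} gave further good orbits, including some in $G_2$, $F_4$ and $E_6$. In the physics literature, constraints on the Hitchin base were computed for the special orbits of $E_6$ and $E_7$ \cite{CDT,CDTZ}; we do not use those computations.

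To our knowledge, what is new is the complete classification in the exceptional types, and the fact that smoothness forces (i) in every type, both locally and globally.
\end{rem}

\begin{rem}
Gukov and Witten \cite{GW} proposed describing the image through the Kazhdan--Lusztig map. A theorem of Yun \cite{Yun} gives such a description of its closure, and this is our starting point. It turns the problem into one about a valuation on $\bC[\ft]^W$, which we study with Springer's theory of eigenspaces \cite{Spr}. A reduction to $W$ was already used for the minimal orbit in \cite{PPY}. For bad exceptional orbits we prove that the image is singular, but we do not give its equations.
\end{rem}

\subsection{Main global result}
Let $X$ be a smooth projective curve of genus $g$, with canonical bundle $\Omega$ and a point $x$ with local coordinate $t$. Let $\cA_\bO\subseteq\bigoplus_i\Gamma(X,\Omega^{d_i}(d_ix))$ be the set of invariants of $G$-Higgs bundles with at most a simple pole at $x$ and residue in $\overline\bO$. If $\bO$ is the Richardson orbit of $\fp$, this is the image of the strongly parabolic Hitchin map. For $a=(a_i)\in\fc(\cK)$, write $t\bullet a=(t^{d_i}a_i)$.

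\begin{thm}\label{t:glob}
In every genus, $\cA_\bO$ is the closed set of all $a$ whose germ at $x$ satisfies $t\bullet a\in Z_\bO$. If $\bO$ is good, then for the generators of Theorem \ref{t:orb}\,(i),
\[
\cA_\bO=\bigoplus_i\Gamma\big(X,\Omega^{d_i}((d_i-m_i)x)\big).
\]
If $\bO$ is bad and $g\ge2$, then $\cA_\bO$ is singular at the origin.
\end{thm}

Thus, for $g\ge2$, the image of the parabolic Hitchin map is isomorphic to an affine space if and only if $\fl$ is not in the first list of Theorem \ref{t:par}.

\section{Reduction to the Weyl group}\label{s:weyl}

\subsection{Setup}
Let $w\in W$. Choose linear coordinates $y_j$ on $\ft$ with $y_j\circ w=e^{2\pi i\theta_j}y_j$ and $0<\theta_j\le1$. We call the $\theta_j$ the \emph{angles} of $w$. Give $y_j$ the weight $\theta_j$. For $f\in\bC[\ft]$, let $v(f)$ be the least weight of a monomial of $f$, and let $\ini(f)$ be the part of $f$ of that weight. The valuation $v$ takes integer values on $\cR$.

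For $\eta\in\cO^n$, let $\gamma_\eta$ be the point of $\ft$ with coordinates $t^{\theta_j}\eta_j$. For $f\in\cR$ we have
\begin{equation}\label{e:lead}
t^{-v(f)}f(\gamma_\eta)=\ini(f)(\eta)+t\cdot(\text{a polynomial in $t$ and $\eta$}).
\end{equation}
Let $Z_w\subseteq\fc(\cO)$ be the closure of the set of all $\chi(\gamma_\eta)$. Put $\Delta=\prod_{\alpha\in\Phi}\alpha$ and
\[
\kappa(w)=\tfrac12v(\Delta)+\sum_j\theta_j=\tfrac12\big(v(\Delta)+n+\dim\ft^w\big).
\]

The Kazhdan--Lusztig class of $\bO$ \cite{KL} is the class in $W$ which gives the type of the centraliser of a generic element of $e+t\fg(\cO)$. We use the following results; for the codimension see also \cite{GKM}.

\begin{thm}[Yun \cite{Yun}]\label{t:yun}
Let $w$ belong to the Kazhdan--Lusztig class of $\bO$. The closure of $Z_\bO$ is $Z_w$. It is the preimage of an irreducible subvariety of $\fc(\cO/t^N)$ for some $N$, and its codimension is $\kappa(w)=b_\bO+n$. In particular
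\begin{equation}\label{e:disc}
v(\Delta)=2b_\bO+n-\dim\ft^w .
\end{equation}
The class of $w$ is Lusztig's class $\Psi(\bO)$, which is given explicitly in \cite[\S\S1.7, 2.2--2.6]{Lus}.
\end{thm}

\subsection{Closedness}
Let $\epsilon:\fc\to\fg$ be a Kostant section. The next statement follows from a standard properness argument.

\begin{prop}\label{p:closed}
If $t\bullet a$ lies in the closure of $Z_\bO$, then $\epsilon(a)$ is $G(\cK)$-conjugate to an element of $t^{-1}\overline\bO+\fg(\cO)$. Hence $Z_\bO$ is closed.
\end{prop}

\begin{proof}
Regard $\Lambda=\overline\bO+t\fg(\cO)$ and $\fc(\cO)$ as affine schemes. The first is integral. Let $k$ be an algebraic closure of its function field, and $\gamma\in\fg(k[\![t]\!])$ the generic element. The elements $t^{-1}\gamma$ and $\epsilon(\chi(t^{-1}\gamma))$ are regular semisimple with the same invariants. Since $H^1(k(\!(t)\!),T)=0$ for every torus $T$, they are conjugate by an element of $G(k(\!(t)\!))$. That element defines a $k$-point of some projective subvariety $Y$ of the affine Grassmannian.

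The pairs $(t\bullet a,hG(\cO))$ with $\operatorname{Ad}(h)^{-1}\epsilon(a)\in t^{-1}\Lambda$ form a closed subscheme of $\fc(\cO)\times Y$. Its image in $\fc(\cO)$ is closed and contains $\chi(\gamma)$, which is the generic point of the closure of $Z_\bO$. So the fibre over any complex point of that closure is a nonempty projective scheme, and has a complex point.
\end{proof}

\subsection{A numerical criterion}

\begin{lem}\label{l:hensel}
Let $f_1,\dots,f_r\in\cR$, and suppose that the differentials of the $\ini(f_j)$ are independent at $\eta_0\in\bC^n$. Given series $a_j\in t^{v(f_j)}(\ini(f_j)(\eta_0)+t\cO)$, there is $\eta$ with $\eta(0)=\eta_0$ and $f_j(\gamma_\eta)=a_j$ for all $j$.
\end{lem}

\begin{proof}
Apply Hensel's lemma to \eqref{e:lead}.
\end{proof}

\begin{lem}\label{l:crit}
For any $w$ and any generators, $\sum_iv(Q_i)\le\kappa(w)$. The following are equivalent: equality holds; the $\ini(Q_i)$ are algebraically independent; $Z_w=\bigoplus_it^{m_i}\cO$ for some $m_i$. In that case $m_i=v(Q_i)$.
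\end{lem}

\begin{proof}
The square of $\det(\partial Q_i/\partial y_j)$ is a nonzero multiple of $\Delta$. Hence $\frac12v(\Delta)\ge\sum v(Q_i)-\sum\theta_j$, with equality exactly when the Jacobian of the $\ini(Q_i)$ is nonzero. The rest follows from \eqref{e:lead} and Lemma \ref{l:hensel}.
\end{proof}

From now on $w$ is in the class attached to $\bO$, so that $Z_\bO=Z_w$. For $f\in\cR$, the number $v(f)$ is then the least $t$-adic order of $f$ on $e+t\fg(\cO)$, which is its order of vanishing at $e$. So Lemma \ref{l:crit} gives (i)$\Leftrightarrow$(iii) in Theorem \ref{t:orb}. In types $A$ and $C$, condition (iii) always holds \cite[\S0.5]{PPY}. Clearly (i) implies (ii). The converse is Proposition \ref{p:smooth}, whose proof does not depend on the classification.

\section{Local results for Types $B$ and $D$}\label{s:BD}

We determine when $Z_\bO$ is smooth, using Newton polygons and square conditions as in \cite{Spa,BK}.

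View $w$ as a permutation of the $2n$ vectors $\pm\varepsilon_i$, with cycle lengths $\ell_1\ge\dots\ge\ell_\mu$. By \cite{Spa} or \cite[\S1.7]{Lus}, these lengths arise from the Jordan type as follows. Group the odd parts, in decreasing order, into consecutive pairs, and replace each unequal pair $(\alpha,\alpha')$ by $(\alpha-1,\alpha'+1)$. In type $B$, also lower the last odd part by $1$. The cycles whose length is odd or is an exposed part come in pairs interchanged by $-1$. All other cycles are stable under $-1$.

Write $\prod_i(\lambda^2-\varepsilon_i^2)=\sum_jc_j\lambda^{2n-j}$. Define $\mathcal B\subseteq\fc(\cO)$ by
\[
c_j\in t^k\cO\quad\text{for}\quad\ell_1+\dots+\ell_{k-1}<j\le\ell_1+\dots+\ell_k .
\]
In type $D$, the last condition says that the Pfaffian lies in $t^{\mu/2}\cO$; let $\pi$ be its coefficient of $t^{\mu/2}$. Let $\beta_k$ be the coefficient of $t^k$ in $c_{\ell_1+\dots+\ell_k}$, with $\beta_0=1$. If $\ell_{k+1},\dots,\ell_{k+h}$ are all the lengths equal to $\ell$, define the edge polynomial
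\[
\rho_\ell(z)=\beta_kz^h+\beta_{k+1}z^{h-1}+\dots+\beta_{k+h}.
\]
The characteristic polynomial of $\gamma_\eta$ has one factor for each cycle, congruent to $\lambda^{\ell_k}$ modulo $t$. Paired factors of even degree have the same constant term. Hence $Z_w\subseteq\mathcal B$, and $\rho_\ell$ is a square on $Z_w$ for every exposed $\ell$.

Let $N$ be half the number of exposed parts. We claim that $Z_w$ has codimension $N$ in $\mathcal B$. Form $w'$ by replacing each pair of exposed cycles by two $(-1)$-stable cycles of the same length. At a general point of $\mathcal B$, the edge polynomials have distinct nonzero roots. The characteristic polynomial then splits into Eisenstein factors of degrees $\ell_k$, and the factors of even degree are even in $\lambda$. Hence $\mathcal B=Z_{w'}$, which has codimension $\kappa(w')$ by Lemma \ref{l:crit}. In passing from $w'$ to $w$, each exposed pair of length $\ell$ raises $\dim\ft^w$ by one. It also raises $v(\Delta)$ by one, since the $\ell$ roots $\pm(\varepsilon_i+\varepsilon_{i+\ell/2})$ of that block change value from $1/\ell$ to $2/\ell$. So $\kappa(w)=\kappa(w')+N$, as claimed.

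For each exposed $\ell$, introduce a polynomial $\sigma_\ell$ of half the degree of $\rho_\ell$, with indeterminate coefficients. We make three identifications:
\begin{itemize}
\item adjacent exposed edges share an end coefficient;
\item the leading coefficient is $1$ if $\ell=\ell_1$;
\item in type $D$, the constant coefficient is $\pi$ if $\ell=\ell_\mu$.
\end{itemize}
Let $\Sigma$ be the affine space of the remaining coefficients. The equations $\rho_\ell=\sigma_\ell^2$ define a finite map from $\Sigma$ onto a subvariety $Y$ of codimension $N$ in the space of the coordinates of $\mathcal B$ on these edges. Square roots can be chosen edge by edge to satisfy the identifications, up to the sign of $\pi$. Since $Z_w$ is irreducible of codimension $N$, it is the product of $Y$ with an affine space, after possibly changing that sign.

Suppose that $Y$ is smooth. Then the positively graded ring $\bC[Y]$ is polynomial, hence factorial. The monic multiple of $\rho_\ell$ is a square over $\bC(Y)$, so $\rho_\ell=f\tau^2$ with $f\in\bC[Y]$ and $\tau\in\bC[Y][z]$. The two end coefficients of $\rho_\ell$ are coprime in $\bC[\Sigma]$, so $f$ is constant. Thus $\bC[Y]=\bC[\Sigma]$. But for $\ell\ne\ell_1$ the coefficients of $\sigma_\ell^2$ have no linear terms. So every coordinate of $\Sigma$ is a coefficient of $\sigma_{\ell_1}$ or is $\pi$. Conversely, if this holds then $\Sigma\to Y$ is an isomorphism, because the coefficients of a monic polynomial are polynomials in those of its square.

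The condition says that $\ell_1$ is the only possible exposed length, or that we are in type $D$ with Jordan type $((2a)^{2k},(2b)^2)$. This is the list in Theorem \ref{t:orb}.

\section{Local results for the exceptional types}\label{s:exc}

\subsection{Setup}
The degrees are now distinct, and we index generators and exponents by them: $Q_d$, $m_d$. We identify $\ft$ with $\ft^*$. Let $\bO\ne0$. The least angle of $w$ has the form $1/q$. Let $V$ be the corresponding eigenspace and $a=\dim V$. The \emph{excess} of a homogeneous polynomial $f$ is $v(f)-\deg(f)/q$. It is nonnegative, and it is positive exactly when $f$ vanishes on $V$.

Let $W_V$ be the pointwise stabiliser of $V$. Write $\ft=\ft_0\oplus\ft_1$, where $\ft_0$ is its fixed space and $\ft_1$ is the span of its roots. Both summands are rational and $w$-stable. So every fraction $k/q\in(0,1)$ in lowest terms occurs $a$ times as an angle on $\ft_0$.

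Tables \ref{tab:good} and \ref{tab:bad} together contain all nonzero orbits. The data on $w$ come from \cite{Lus} and \cite{Car}, the numbers $b_\bO$ from \cite{CMc}, and the Richardson orbits from \cite{GE}. In Table \ref{tab:good}:
\begin{itemize}
\item the second column lists the cyclotomic factors of the characteristic polynomial of $w$, so that it begins with $q^a$;
\item the exponents in each row add up to $b_\bO+n$;
\item the fourth column lists the $\fl$ with Richardson orbit $\bO$, in brackets when the degrees of $\fl$ differ from the exponents;
\item the last column refers to the steps of \S\ref{ss:good}.
\end{itemize}

{\small
\begin{longtable}{llllc}
\caption{The nonzero good orbits.}\label{tab:good}\\
$\bO$ & $w$ & exponents & $\fl$ & step\\ \hline
\endfirsthead
$\bO$ & $w$ & exponents & $\fl$ & step\\ \hline
\endhead
\multicolumn{5}{l}{\textbf{Type} $G_2$, degrees $2,6$}\\
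$G_2$ & $6$ & 1,1 & $\emptyset$ & a\\
$G_2(a_1)$ & $3$ & 1,2 & $A_1$, $\tA_1$ & a\\
$\tA_1$ & $2^2$ & 1,3 & & a\\
$A_1$ & $2.1$ & 1,4 & & f\\ \hline
\multicolumn{5}{l}{\textbf{Type} $F_4$, degrees $2,6,8,12$}\\
$F_4$ & $12$ & 1,1,1,1 & $\emptyset$ & a\\
$F_4(a_1)$ & $8$ & 1,1,1,2 & $A_1$, $\tA_1$ & a\\
$F_4(a_2)$ & $6^2$ & 1,1,2,2 & $A_1+\tA_1$ & a\\
$B_3$; $C_3$ & $6.2^2$ & 1,1,2,3 & $\tA_2$; $A_2$ & b\\
$F_4(a_3)$ & $4^2$ & 1,2,2,3 & $A_2+\tA_1$, $\tA_2+A_1$, $[B_2]$ & a\\
$\tA_2+A_1$ & $3^2$ & 1,2,3,4 & & a\\
$A_2+\tA_1$ & $3.2.1$ & 1,2,3,5 & & b\\
$A_2$; $\tA_2$ & $3.1^2$ & 1,2,4,6 & $C_3$; $B_3$ & c\\
$A_1+\tA_1$ & $2^4$ & 1,3,4,6 & & a\\
$A_1$ & $2.1^3$ & 1,4,6,9 & & f\\ \hline
\multicolumn{5}{l}{\textbf{Type} $E_6$, degrees $2,5,6,8,9,12$}\\
$E_6$ & $12.3$ & 1,1,1,1,1,1 & $\emptyset$ & a\\
$E_6(a_1)$ & $9$ & 1,1,1,1,1,2 & $A_1$ & a\\
$D_5$ & $8.2.1$ & 1,1,1,1,2,2 & $2A_1$ & a\\
$E_6(a_3)$ & $6^2.3$ & 1,1,1,2,2,2 & $3A_1$, $[A_2]$ & a\\
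$A_5$ & $6.3.2^2$ & 1,1,1,2,2,3 & & b\\
$D_5(a_1)$ & $6.4.2.1$ & 1,1,1,2,2,3 & $A_2+A_1$ & b\\
$D_4$ & $6.2^2.1^2$ & 1,2,1,2,3,3 & $2A_2$ & c\\
$A_4+A_1$ & $5.2.1$ & 1,1,2,2,2,3 & $A_2+2A_1$ & a\\
$D_4(a_1)$ & $4^2.1^2$ & 1,2,2,2,3,3 & $2A_2+A_1$, $[A_3+A_1]$ & a\\
$2A_2+A_1$ & $3^3$ & 1,2,2,3,3,4 & & a\\
$A_2+2A_1$ & $3.2^2.1^2$ & 1,2,2,3,4,5 & $A_4+A_1$ & b\\
$A_2$ & $3.1^4$ & 1,3,2,4,5,6 & $A_5$ & c\\
$3A_1$ & $2^4.1^2$ & 1,3,3,4,5,6 & & a\\
$A_1$ & $2.1^5$ & 1,4,4,6,7,9 & & f\\ \hline
\multicolumn{5}{l}{\textbf{Type} $E_7$, degrees $2,6,8,10,12,14,18$}\\
$E_7$ & $18.2$ & 1,1,1,1,1,1,1 & $\emptyset$ & a\\
$E_7(a_1)$ & $14.2$ & 1,1,1,1,1,1,2 & $A_1$ & a\\
$E_7(a_2)$ & $12.6.2$ & 1,1,1,1,1,2,2 & $2A_1$ & a\\
$E_6$ & $12.3.1$ & 1,1,1,2,1,2,2 & $(3A_1)''$ & c\\
$E_7(a_3)$ & $10.6.2$ & 1,1,1,1,2,2,2 & $(3A_1)'$, $[A_2]$ & a\\
$D_6$ & $10.2^3$ & 1,1,1,1,2,2,3 & & d\\
$E_6(a_1)$ & $9.1$ & 1,1,1,2,2,2,2 & $4A_1$, $[A_2+A_1]$ & a\\
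$E_7(a_4)$ & $8.4.2$ & 1,1,1,2,2,2,3 & $A_2+2A_1$ & a\\
$D_5+A_1$ & $8.2^2.1$ & 1,1,1,2,2,3,3 & $2A_2$ & c\\
$D_5$ & $8.2.1^2$ & 1,1,1,2,2,3,4 & $(A_3+A_1)''$ & d\\
$A_6$ & $7.1$ & 1,1,2,2,2,2,3 & $A_2+3A_1$ & a\\
$E_7(a_5)$ & $6^3.2$ & 1,1,2,2,2,3,3 & $2A_2+A_1$, $[(A_3+A_1)']$ & a\\
$E_6(a_3)$ & $6^2.3.1$ & 1,1,2,2,2,3,4 & $A_3+2A_1$ & b\\
$D_5(a_1)+A_1$ & $6.4.2^2.1$ & 1,1,2,2,3,3,4 & $A_3+A_2$ & b\\
$A_5+A_1$ & $6.3^2.2$ & 1,1,2,2,3,3,4 & & b\\
$A_5'$ & $6.3.2^2.1$ & 1,1,2,2,3,3,4 & & b\\
$D_4+A_1$ & $6.2^5$ & 1,1,2,3,3,4,5 & & c\\
$D_4$ & $6.2^2.1^3$ & 1,1,2,4,3,5,6 & $A_5''$ & c\\
$A_4+A_2$ & $5.3.1$ & 1,2,2,2,3,3,4 & $A_3+A_2+A_1$ & a\\
$A_3+A_2+A_1$ & $4^2.2^3$ & 1,2,2,3,3,4,5 & $A_4+A_2$ & a\\
$D_4(a_1)$ & $4^2.1^3$ & 1,2,2,4,3,5,6 & $A_5+A_1$ & c\\
$2A_2+A_1$ & $3^3.1$ & 1,2,3,4,4,5,6 & & a\\
$A_2+3A_1$ & $3.2^3.1^2$ & 1,2,3,4,5,6,7 & $A_6$ & c\\
$A_2+2A_1$ & $3.2^2.1^3$ & 1,2,3,4,5,6,8 & & d\\
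$A_2$ & $3.1^5$ & 1,2,4,6,6,8,10 & $D_6$ & d\\
$4A_1$ & $2^7$ & 1,3,4,5,6,7,9 & & a\\
$(3A_1)'$ & $2^4.1^3$ & 1,3,4,6,6,8,10 & & c\\
$A_1$ & $2.1^6$ & 1,4,6,8,9,11,14 & & f\\ \hline
\multicolumn{5}{l}{\textbf{Type} $E_8$, degrees $2,8,12,14,18,20,24,30$}\\
$E_8$ & $30$ & 1,1,1,1,1,1,1,1 & $\emptyset$ & a\\
$E_8(a_1)$ & $24$ & 1,1,1,1,1,1,1,2 & $A_1$ & a\\
$E_8(a_2)$ & $20$ & 1,1,1,1,1,1,2,2 & $2A_1$ & a\\
$E_8(a_3)$ & $18.6$ & 1,1,1,1,1,2,2,2 & $3A_1$, $[A_2]$ & a\\
$E_7$ & $18.2^2$ & 1,1,1,1,1,2,2,3 & & d\\
$E_8(a_4)$ & $15$ & 1,1,1,1,2,2,2,2 & $4A_1$, $[A_2+A_1]$ & a\\
$E_8(b_4)$ & $14.2^2$ & 1,1,1,1,2,2,2,3 & $A_2+2A_1$ & a\\
$E_8(a_5)$ & $12^2$ & 1,1,1,2,2,2,2,3 & $A_2+3A_1$, $[2A_2]$ & a\\
$E_8(b_5)$ & $12.6^2$ & 1,1,1,2,2,2,3,3 & $2A_2+A_1$, $[A_3+A_1]$ & b\\
$D_7$ & $12.4^2$ & 1,1,1,2,2,2,3,3 & & b\\
$E_6+A_1$ & $12.3^2$ & 1,1,1,2,2,3,3,4 & & d\\
$E_8(a_6)$ & $10^2$ & 1,1,2,2,2,2,3,3 & $2A_2+2A_1$, $[A_3+2A_1]$ & a\\
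$E_8(b_6)$ & $9.3$ & 1,1,2,2,2,3,3,4 & $A_3+A_2+A_1$ & a\\
$A_7$ & $8^2$ & 1,1,2,2,3,3,3,4 & & a\\
$D_7(a_2)$ & $8.6.2.1$ & 1,1,2,2,3,3,4,4 & $2A_3$, $[A_4+2A_1]$ & b\\
$D_5+A_2$ & $8.4.2^2$ & 1,1,2,2,3,3,4,5 & $A_4+A_2$ & d\\
$A_6+A_1$ & $7.2.1$ & 1,2,2,2,3,3,4,5 & $A_4+A_2+A_1$ & a\\
$E_8(a_7)$ & $6^4$ & 1,2,2,3,3,4,4,5 & $A_4+A_3$, $[A_5+A_1]$ & a\\
$A_4+A_3$ & $5^2$ & 1,2,3,3,4,4,5,6 & & a\\
$2A_3$ & $4^4$ & 1,2,3,4,5,5,6,8 & & a\\
$D_4(a_1)+A_2$ & $4^2.3.1^2$ & 1,2,3,4,5,6,7,8 & $A_7$ & b\\
$A_3+A_2+A_1$ & $4^2.2^4$ & 1,2,3,4,5,6,7,9 & & e\\
$2A_2+2A_1$ & $3^4$ & 1,3,4,5,6,7,8,10 & & a\\
$4A_1$ & $2^8$ & 1,4,6,7,9,10,12,15 & & a\\ \hline
\end{longtable}

\begin{longtable}{llp{11.5cm}}
\caption{The bad orbits, with $b_\bO$ in braces where it is used.}\label{tab:bad}\\
 & $(q,a)$ & $\bO$\\ \hline
\endfirsthead
 & $(q,a)$ & $\bO$\\ \hline
\endhead
$F_4$ & $(4,1)$ & $B_2$, $C_3(a_1)$\\
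 & $(2,2)$ & $\tA_1$\\ \hline
$E_6$ & $(5,1)$ & $A_4\,\{6\}$\\
 & $(4,1)$ & $A_3$, $A_3+A_1$\\
 & $(3,2)$; $(3,1)$ & $2A_2$; $A_2+A_1\,\{13\}$\\
 & $(2,2)$ & $2A_1$\\ \hline
$E_7$ & $(8,1)$ & $D_6(a_1)\,\{6\}$\\
 & $(6,2)$ & $D_6(a_2)$\\
 & $(6,1)$ & $D_5(a_1)\,\{10\}$, $A_5''\,\{12\}$\\
 & $(5,1)$ & $A_4+A_1\,\{11\}$, $A_4\,\{13\}$\\
 & $(4,2)$ & $A_3+A_2\,\{14\}$, $D_4(a_1)+A_1\,\{15\}$\\
 & $(4,1)$ & $A_3$, $(A_3+A_1)'$, $(A_3+A_1)''$, $A_3+2A_1$\\
 & $(3,2)$; $(3,1)$ & $2A_2$; $A_2+A_1\,\{25\}$\\
 & $(2,3)$; $(2,2)$ & $(3A_1)''$; $2A_1$\\ \hline
$E_8$ & $(14,1)$ & $E_7(a_1)\,\{6\}$\\
 & $(12,1)$ & $E_7(a_2)\,\{8\}$, $E_6\,\{12\}$\\
 & $(10,1)$ & $D_7(a_1)$, $E_7(a_3)$, $D_6$\\
 & $(9,1)$ & $E_6(a_1)+A_1\,\{11\}$, $E_6(a_1)\,\{13\}$\\
 & $(8,1)$ & $E_7(a_4)\,\{14\}$, $D_6(a_1)\,\{15\}$, $D_5+A_1\,\{16\}$, $D_5\,\{20\}$\\
 & $(7,1)$ & $A_6\,\{15\}$\\
 & $(6,3)$ & $E_7(a_5)$\\
 & $(6,2)$ & $E_6(a_3)$, $E_6(a_3)+A_1$, $D_6(a_2)$\\
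 & $(6,1)$ & $D_4$, $D_4+A_1$, $D_4+A_2$, $D_5(a_1)$, $D_5(a_1)+A_1$, $D_5(a_1)+A_2$, $A_5$, $A_5+A_1$\\
 & $(5,1)$ & $A_4$, $A_4+A_1$, $A_4+2A_1$, $A_4+A_2$, $A_4+A_2+A_1$\\
 & $(4,2)$ & $A_3+A_2\,\{31\}$, $D_4(a_1)+A_1\,\{32\}$, $D_4(a_1)\,\{37\}$\\
 & $(4,1)$ & $A_3$, $A_3+A_1$, $A_3+2A_1$\\
 & $(3,3)$; $(3,2)$ & $2A_2+A_1$; $2A_2$\\
 & $(3,1)$ & $A_2$, $A_2+A_1$, $A_2+2A_1$, $A_2+3A_1$\\
 & $(2,4)$; $(2,2)$ & $3A_1$; $2A_1$\\
 & $(2,1)$ & $A_1\,\{91\}$\\ \hline
\end{longtable}
}

\subsection{Eigenspaces and restriction of invariants}
Let $\zeta$ be a primitive $d$-th root of unity. By \cite[\S\S3--5]{Spr}, the common zeros of the generators of degree not divisible by $d$ form the union of the $\zeta$-eigenspaces of elements of $W$. The maximal such eigenspaces are conjugate, and their dimension is the number of degrees divisible by $d$. An eigenspace containing a regular vector is maximal.

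An \emph{axis point of degree $d$} is a vector $\xi\ne0$ at which all generators other than $Q_d$ vanish. Such a point is a $\zeta$-eigenvector of some element of $W$. Call a degree \emph{isolated} if it is a regular number and divides no other degree. The isolated degrees are
\[
F_4:\ 8,12;\qquad E_6:\ 8,9,12;\qquad E_7:\ 14,18;\qquad E_8:\ 20,24,30 .
\]
An axis point of isolated degree is regular.

We need two further subspaces; for their normalisers see \cite{How}. In $F_4$, $E_6$ and $E_7$, let $U$ be the span of a subsystem of type $A_2$. Its normaliser acts on it as the dihedral group of order $12$, and $U^\perp$ is spanned by roots, of type $A_2$, $2A_2$ and $A_5$ respectively. In $E_7$ and $E_8$, let $F$ be the span of a subsystem $D_4$. Its normaliser acts on it as $W(F_4)$, and the nonzero restrictions of roots to $F$ form a system $F_4$. The space $F^\perp$ is spanned by roots, of type $3A_1$ and $D_4$ respectively.

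Statements like the following are known; compare \cite{DR}.

\begin{lem}\label{l:res}
\begin{enumerate}
\item[(i)] $\cR|_U$ is generated by $Q_2$ and $Q_6$.
\item[(ii)] In $E_7$, $\cR|_F$ is generated by $Q_2,Q_6,Q_8,Q_{12}$. The axis points of degrees $8$ and $12$ are conjugate into $F$, and their stabilisers have type $3A_1$.
\item[(iii)] In $E_8$, if $V\subset F$ is the $(\pm i)$-eigenspace of an element of class $D_4(a_1)$, then $\cR|_V$ is generated by $Q_8$ and $Q_{12}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to find an invariant of degree $6$ which is nonzero at the isotropic vector $(1,\omega,\omega^2)\in U$, where $\omega=e^{2\pi i/3}$. Take the sum of $\alpha^6$ over the roots of the same length as those of the given $A_2$. The six roots in $U$ contribute $-162$. Each root in neither $U$ nor $U^\perp$ contributes $1$, and there are $18$, $54$ or $90$ of these.

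(ii) By (i), $Q_6|_F$ is not a multiple of $Q_2^3$. For $d=8,12$, a regular eigenvector of $W(F_4)$ of order $d$ is an axis point of degree $d$ for both groups. So $Q_d|_F$ is an indecomposable invariant of $W(F_4)$. The only roots vanishing at that point are those in $F^\perp$.

(iii) The centraliser in $W(F_4)$ acts on $V$ as a reflection group with degrees $8,12$ \cite[4.2]{Spr}. At a nonzero point where its invariant of degree $12$ vanishes, only $Q_8$ and $Q_{24}$ can be nonzero. The point is not regular for $W$, so $Q_8\ne0$ there. In the same way $Q_{12}|_V\ne0$.
\end{proof}

\subsection{Constraints on the exponents}
In this subsection $\bO$ is good and the generators are as in Theorem \ref{t:orb}\,(i). Put $I=\{d:m_d=d/q\}$.

\begin{lem}\label{l:A}
\begin{enumerate}
\item[(i)] The $Q_d|_V$ with $d\in I$ freely generate the invariants of $N_W(V)$ on $V$, so $|I|=a$. If $a=1$, the element of $I$ divides $\operatorname{lcm}(2,q)$. If $V$ is not maximal, $I$ contains no isolated degree.
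\item[(ii)] List the numbers $\theta-1/q$ for the angles $\theta\ne1/q$ on $\ft_0$. If $\ft_1\neq0$, add the excess of any one nonzero quadratic $W_V$-invariant on $\ft_1$. With multiplicities, this list is contained in the list of excesses $m_d-d/q$, $d\notin I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $d\notin I$, $Q_d$ vanishes on $V$. For $d\in I$, we have $\ini(Q_d)=Q_d|_V$. So $\cR|_V$ is a polynomial ring, and therefore equals its normalisation $\bC[V]^{N_W(V)}$. If $a=1$, then $N_W(V)$ acts on $V$ by roots of unity in the $q$-th cyclotomic field. Finally, $V$ contains an axis point of each degree in $I$.

(ii) Let $V'$ be the sum of the other eigenspaces of $w$. It equals $(\ft_0\cap V')\oplus\ft_1$, so it is $W_V$-stable. Give its coordinates the weights $\theta_j-1/q>0$. Let $S$ be the algebra spanned by the initial forms of elements of $\bC[V']^{W_V}$.

Take a general $\xi\in V$. The map $V\times V'/W_V\to\fc$ is \'etale at $\xi$, so the $Q_d$ with $d\notin I$ generate the ideal of $V$ near $\xi$. Their restrictions to $\xi+V'$ are therefore formal coordinates on $V'/W_V$. The Jacobian matrix of all the $\ini(Q_d)$ is block triangular and nonsingular. Hence these restrictions have algebraically independent initial forms, of weights $m_d-d/q$, and those forms freely generate $S$.

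The algebra $S$ is also graded by degree, and its linear elements are the functions on $\ft_0\cap V'$. So these functions and the initial form of a quadratic invariant on $\ft_1$ are linearly independent modulo decomposable elements. This proves (ii).
\end{proof}

\begin{lem}\label{l:B}
Let $\xi$ be an axis point of degree $d$, and put $\nu=m_d/d$. If a homogeneous $f\in\cR$ vanishes to order exactly $k$ at $\xi$, then $v(f)\le k+\nu(\deg f-k)$.
\end{lem}

\begin{proof}
A homogeneous $h\in\cR$ with $h(\xi)\ne0$ contains a pure power of $Q_d$. Since the initial forms of the generators are independent, $v(h)\le\nu\deg h$.

Choose a $k$-th partial derivative of $f$ which is nonzero at $\xi$. Its $W$-translates are again $k$-th derivatives of $f$. All angles are at most $1$, so each translate has value at least $v(f)-k$. For some $r\ge1$, the $r$-th elementary symmetric function $h$ of the translates is nonzero at $\xi$. Then $r(v(f)-k)\le v(h)\le\nu r(\deg f-k)$.
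\end{proof}

Let $\Phi_\xi$ be the set of roots vanishing at $\xi$. Taking $f=\Delta$ gives
\begin{equation}\label{e:D}
v(\Delta)\le\nu\,(|\Phi|-|\Phi_\xi|)+|\Phi_\xi| .
\end{equation}
If the differential of $Q_{d'}$ is nonzero at $\xi$, we get
\begin{equation}\label{e:T}
m_{d'}\le1+(d'-1)\,m_d/d .
\end{equation}
For isolated $d$, this holds for every $d'$.

It also holds when $d'-1$ is prime to $d$ and no other degree is congruent to $d'$ modulo $d$. To see this, let $\sigma\xi=\zeta\xi$ with $\sigma\in W$. The gradients of the generators at $\xi$ span the fixed space of the stabiliser of $\xi$, and $\sigma$ multiplies the gradient of $Q_{d'}$ by $\zeta^{d'-1}$. That fixed space is rational and contains $\xi$, so every primitive $d$-th root of unity is an eigenvalue on it. We use this case for $(d,d')=(10,14)$ in $E_7$, and for $(14,20)$, $(14,24)$, $(18,24)$ in $E_8$.

By \eqref{e:T}, each hypothesis below implies the stated upper bounds for all the exponents.
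\begin{equation}\label{e:bounds}
\begin{array}{lll@{\qquad}lll}
E_6: & m_9\le2 & 1,1,2,2,2,3 & E_8: & m_{24}\le2 & 1,1,1,2,2,2,2,3\\
 & m_9\le4 & 1,2,3,4,4,5 & & m_{20}\le2 & 1,1,2,2,2,2,3,3\\
E_7: & m_{14}\le2 & 1,1,2,2,2,2,3 & & m_{24}\le3 & 1,1,2,2,3,3,3,4\\
 & m_{14}\le3 & 1,2,2,2,3,3,4 & & m_{20}\le3 & 1,2,2,2,3,3,4,5\\
 & m_{14}\le4 & 1,2,3,3,4,4,5 & & m_{24}\le7 & 1,3,4,4,5,6,7,9
\end{array}
\end{equation}

\subsection{The orbits of Table \ref{tab:bad} are bad}
We suppose that such an orbit is good and derive a contradiction.

\subsubsection{Orbits excluded by Lemma \ref{l:A}\,(i)}
If $a=1$, then $q$ or $\operatorname{lcm}(2,q)$ must be a degree. This excludes $(q,a)=(4,1)$ in every type, and $(3,1)$, $(5,1)$, $(6,1)$, $(10,1)$ in $E_8$.

Let $q=2$ and $a>1$. The long roots in $V$ form a system $2A_1$, $3A_1$ or (in $E_8$) $D_4$. The sum of their fourth powers, or sixth powers for $D_4$, is an $N_W(V)$-invariant which is not a polynomial in $Q_2$. Its degree is smaller than the second degree of $W$, a contradiction.

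Let $q\in\{3,6\}$ and $a>1$. In $E_6$ we have $I\subseteq\{6\}$, which is too small. In $E_8$ we have $I=\{12,18\}$. Then \eqref{e:T} gives $m_{24}\le1+23/q$, so the isolated degree $24$ lies in $I$, which is impossible. In $E_7$ we have $I=\{6,12\}$, so $V$ contains an axis point of degree $12$, with stabiliser of type $3A_1$. But $w$ or $-w$ has class $2A_2$, so $W_V$ contains a Weyl group of type $A_2$.

\subsubsection{The remaining orbits}
We compare $\sum m_d=b_\bO+n$ with \eqref{e:bounds}, remembering that $m_d=d/q$ for $d\in I$. The set $I$ is determined by Lemma \ref{l:A}\,(i), and the excesses quoted are supplied by Lemma \ref{l:A}\,(ii). An excess $k/q$ can only belong to a degree $d\equiv-k\pmod q$.

\medskip\noindent\emph{Type $E_6$.}
\begin{itemize}
\item $A_4$. The excess $1/5$ forces $m_9=2$, so $b_\bO\le5$.
\item $A_2+A_1$. Here $m_6=2$ and $\sum m_d=19$. If $m_9\le4$, the sum is at most $18$. So $m_9\ge5$, and \eqref{e:T} gives $m_8\ge4$ and $m_{12}\ge6$. Since $m_5\ge2$, the sum is at least $20$.
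\end{itemize}

\noindent\emph{Type $E_7$.}
\begin{itemize}
\item $D_6(a_1)$. The group $W_V$ has type $3A_1$, and the angle $1/4$ occurs on $\ft_1$. So the square of one of its roots has excess $1/4$. The angle $3/8$ gives this excess a second time. Hence $m_{14}=2$, and $b_\bO\le5$.
\item $D_5(a_1)$. As $I=\{6\}$, the exponents are at least $1,1,2,2,3,3,4$, and their sum is $17$. So $m_{14}=3$ or $m_{18}=4$. The second implies the first by \eqref{e:T}. Hence $b_\bO\le9$.
\item $A_5''$. Here $w$ is a $6$-cycle in the $A_5$ orthogonal to an $A_2$, and $V$ is spanned by $(1,\zeta,\dots,\zeta^5)$ with $\zeta$ of order $6$. The roots vanishing on $V$ project to $0$ or $\pm(\varepsilon_i+\varepsilon_{i+3})$, so they also vanish on $(1,-1,\dots,1,-1)$. Thus the angle $1/2$ occurs on $\ft_0$. This forces $m_{10}=2$, hence $m_{14}\le3$ and $b_\bO\le9$.
\item $q=5$. The excess $1/5$ forces $m_{14}=3$, so $b_\bO\le10$.
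\item $(q,a)=(4,2)$. The exponents are at least $1,2,2,3,3,4,5$. If $m_{10}=3$ or $m_{18}=5$, then $m_{14}=4$ by \eqref{e:T}. If $m_{14}=4$, then $b_\bO\le13$. Otherwise all three of these exponents are larger, and $b_\bO\ge16$.
\item $A_2+A_1$. The angle $2/3$ and the invariant quadratic form on $\ft_1$ give the excess $1/3$ twice. So $m_8=3$ or $m_{14}=5$. Then \eqref{e:D} gives $v(\Delta)\le51$, whereas \eqref{e:disc} gives $53$.
\end{itemize}

\noindent\emph{Type $E_8$.}
\begin{itemize}
\item $q=14$. The excess $4/14$ forces $m_{24}=2$, so $b_\bO\le5$.
\item $E_7(a_2)$. The exponents are at least $1,1,1,2,2,2,3,3$, and their sum is $16$. So $m_{20}=2$ or $m_{30}=3$, and the second implies the first. Hence $b_\bO\le7$.
\item $E_6$. The excess $6/12$ forces $m_{18}=2$ or $m_{30}=3$. Either gives $m_{24}\le3$, so $b_\bO\le10$.
\item $q=9$. The excess $3/9$ forces $m_{24}=3$, so $b_\bO\le10$.
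\item $q=8$. The excess $2/8$ forces $m_{14}=2$ or $m_{30}=4$. Either gives $m_{20}\le3$, so $b_\bO\le13$.
\item $q=7$. The excess $1/7$ forces $m_{20}=3$, so $b_\bO\le14$.
\item $(q,a)=(4,2)$. The excess $1/2$ occurs twice, so $m_{14}=4$, $m_{18}=5$ or $m_{30}=8$. Each gives $m_{24}\le7$. As $I=\{8,12\}$, we get $b_\bO\le29$.
\item $A_1$. The quadratic form on $\ft_1$ has excess $1$. So $m_d/d\le5/8$ for some $d\ge8$. An axis point $\xi$ of that degree has rational span of dimension at least $4$. Thus $\Phi_\xi$ has rank at most $4$, and at most $24$ roots. Then \eqref{e:D} gives $v(\Delta)\le159$, whereas \eqref{e:disc} gives $183$.
\end{itemize}
Every orbit of Table \ref{tab:bad} has now been excluded.

\subsection{The orbits of Table \ref{tab:good} are good}\label{ss:good}
By Lemma \ref{l:crit}, it suffices to find generators with $v(Q_d)\ge m_d$ for the listed $m_d$. Since $v(Q_d)$ is an integer, every lower bound may be rounded up.

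\subsubsection*{Step a}
We always have $v(Q_d)\ge\lceil d/q\rceil$. This settles the rows marked a.

\subsubsection*{Step b}
If $\cR|_V$ is generated by some of the $Q_d$, the others can be chosen to vanish on $V$, and then they satisfy $v(Q_d)>d/q$. This settles the rows marked b, once we verify the hypothesis. We do so for all the rows where it will be needed.

Let $a=1$ and $q\in\{3,6\}$, or let $a=1$ and $q\in\{8,12\}$ in $E_8$. We claim that the generator of degree $\operatorname{lcm}(2,q)$ generates $\cR|_V$.
\begin{itemize}
\item If $q=3$, then $V\subset U$, and Lemma \ref{l:res}\,(i) applies. The same holds if $q=6$ and $w$ has a factor $D_4$ or $D_5(a_1)$, since $V$ is then an eigenline of a negative $3$-cycle.
\item For $q=6$ in $F_4$ and $E_6$, and for $q=8,12$ in $E_8$, the only degrees divisible by $q$ are $q$ and an isolated one. As $V$ contains no regular vector, $Q_q|_V\ne0$.
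\item In the two remaining rows of $E_7$, the line $V$ is spanned by $(1,\zeta,\dots,\zeta^5)$ in a subsystem $A_5$. At this vector, the sums of sixth powers of the weights of $\mathfrak{sl}_6$, $\bC^6$, $\wedge^2\bC^6$ and $\wedge^3\bC^6$ are $72$, $6$, $-156$ and $396$. So for the two classes of $A_5$, the invariant $\sum\alpha^6$ takes the values $72-6\cdot156$ and $72+4\cdot6-2\cdot156+2\cdot396$. Both are nonzero.
\end{itemize}

For $E_6(a_3)$ in $E_7$, the element $w$ is the square of a Coxeter element of $E_6$. So $V$ lies in the rational span of an axis point of degree $12$, which we may take to be $F$. By Lemma \ref{l:res}\,(ii), $Q_{18}$ can be chosen to vanish there. For $(q,a)=(4,2)$ in $E_8$, use Lemma \ref{l:res}\,(iii).

\subsubsection*{Step c}
Suppose that $Y=U$ or $F$ is $w$-stable, and let $\theta$ be the least angle on $Y^\perp$. An invariant $f$ vanishing on $Y$ vanishes there to order two, because $Y^\perp$ is spanned by roots. Hence
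\begin{equation}\label{e:flat}
v(f)\ge2\theta+(\deg f-2)/q .
\end{equation}
In $F_4$, $E_6$ and $E_7$, choose all generators other than $Q_2,Q_6$ to vanish on $U$. In $E_7$, choose moreover $Q_{10},Q_{14},Q_{18}$ to vanish on $F$. With $Y=U$, inequality \eqref{e:flat} settles the rows marked c in $F_4$ and $E_6$. With $Y=F$, it settles $E_6$, $D_5+A_1$, $D_4(a_1)$ and $(3A_1)'$ in $E_7$, where $\theta=\frac13,\frac12,1,1$ respectively.

Now let $V\subset U$ in $E_7$. Take eigencoordinates $x,x'$ on $U$, of angles $1/q$ and $1-1/q$. Take the usual coordinates $z_1,\dots,z_6$ with sum zero on $U^\perp$, and write
\[
\prod_i(\lambda-z_i)=(\lambda^3+p_2\lambda+p_3)^2+p_4\lambda^2+p_5\lambda+p_6 .
\]
Then $\cR\subset\bC[x,x',p_2,\dots,p_6]$. The subspace $z_1=z_2$, $z_3=z_4$, $z_5=z_6$ is conjugate to $F$. So $Q_{10},Q_{14},Q_{18}$ lie in the ideal $(p_4,p_5,p_6)$. Write $\tau_k$ for a product of $k$ disjoint transpositions. We have the following lower bounds:
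\[
\begin{array}{l|c|l}
\bO & w|_{U^\perp} & v(p_2),\dots,v(p_6)\\ \hline
A_2 & 1 & 2,\,3,\,4,\,5,\,6\\
A_2+2A_1 & \tau_2 & 1,\,2,\,2,\,3,\,4\\
A_2+3A_1 & \tau_3 & 1,\,2,\,2,\,3,\,3\\
D_4+A_1 & -1 & 1,\,3/2,\,2,\,5/2,\,3\\
D_4 & -\tau_3 & 1,\,3/2,\,3,\,7/2,\,4
\end{array}
\]
The first four rows follow from $v(z_i)\in\{\frac12,1\}$, with rounding up in the first three. In the last row, $p_4,p_5,p_6$ vanish to order two on the $(-1)$-eigenspace of $w$. In every row $v(Q_d)\ge v_4+(d-4)/q$ for $d=10,14,18$, where $v_4$ is the bound for $p_4$. This settles $A_2+3A_1$, $D_4+A_1$ and $D_4$.

\subsubsection*{Step d}
In these rows $a=1$. The bounds found so far fall short of the table by one in the top degree, and for $E_6+A_1$ also by one in degree $20$. The \emph{lowest part} of $Q_d$ will mean its part of weight equal to the current bound. Let $x$ be the coordinate of angle $1/q$. Let $Q_*$ be the generator which is nonzero on $V$, so that $\ini(Q_*)$ is a multiple of a power of $x$.

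Suppose that $d<d'$, and that the lowest parts of $Q_d$ and $Q_{d'}$ each lie in $\bC\,x^jM$ for a single monomial $M$ and suitable $j$. Either the first of them is zero, or the second is cancelled by subtracting a multiple of $Q_*^kQ_d$. In both cases one bound rises by $1$. This applies as follows, where $y_\theta$ is the coordinate of angle $\theta$:
\[
\begin{array}{ll|l}
E_7 & D_6 & (d,d')=(8,18),\ M=y_{3/10}\\
E_7 & D_5 & (10,18),\ M=y_{1/2}^2\\
E_8 & E_7 & (12,30),\ M=y_{7/18}\\
E_8 & E_6+A_1 & (8,20),\ M=y_{5/12};\quad(18,30),\ M=y_{7/12}\\
E_8 & D_5+A_2 & (14,30),\ M=y_{3/8}
\end{array}
\]
In the first and third rows no other monomial has the required excess. The same is true in the second row among monomials vanishing to order two on $F$.

In the last two rows we must also exclude monomials involving $\ft_1$, which has dimension at most $4$. By \eqref{e:disc}, the excesses of the roots of $W_V$ add up to $6$ and $4$ respectively. For $E_6+A_1$ each root contributes $1/4$, so there are $24$ roots. For $D_5+A_2$ each contributes $1/8$, apart from at most six which contribute $3/8$, so there are at least $20$. In both cases $W_V$ is irreducible of rank $4$. Its quadratic invariant has excess $5/6$, respectively $3/4$. Its invariants of higher degree have excess at least $3/4$, respectively $3/8$. These exceed the excess of $M$, so they do not contribute.

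For $A_2$ in $E_7$, the lowest parts of $Q_{10}$ and $Q_{18}$ are multiples of $x^6p_4$ and $x^{13}x'p_4$. Either the first is zero, or the second is cancelled by a multiple of $Q_2Q_6Q_{10}$.

For $A_2+2A_1$, let $L$ be the span of $xx'$ and $p_2$. The lowest parts of $Q_8$ and $Q_2Q_6$ lie in $x^6L$. That of $Q_{10}$ is a multiple of $x^6p_4$, and that of $Q_{18}$ lies in $x^{12}p_4L$. If the first two are dependent, the bound for $Q_8$ can be raised. If the third is zero, the bound for $Q_{10}$ rises. Otherwise the lowest part of $Q_{18}$ is cancelled by a combination of $Q_8Q_{10}$ and $Q_2Q_6Q_{10}$.

In every case the bounds now add up to $b_\bO+n$, so $\bO$ is good. The larger degree in each cancellation is isolated. Had a bound of smaller degree risen in its place, \eqref{e:T} would fail. So the exponents are those of the table.

\subsubsection*{Step e}
For $A_3+A_2+A_1$ in $E_8$, the element $w$ has class $D_4(a_1)$ on $F$ and equals $-1$ on $F^\perp$. By Step b, $Z_w$ lies in the space $\mathcal B$ with exponents $1,2,\dots,8$. By Theorem \ref{t:yun} it is a hypersurface there.

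Consider the parts of excess $1/2$ of $Q_2,Q_{14},Q_{18},Q_{30}$. They lie in a free $\bC[V]$-module of rank three, generated by the two coordinates of angle $3/4$ and the quadratic form on $F^\perp$. They are invariant under the centraliser of $w$, whose invariants on $V$ are $\bC[Q_8,Q_{12}]$. So they satisfy a homogeneous linear relation with coprime coefficients $g_d(Q_8,Q_{12})$. This relation is an irreducible equation in the leading coefficients on $\mathcal B$, and therefore defines $Z_w$.

At the point $(0,\dots,0,t^8)$ of $\mathcal B$, the order of $\Delta$ is $64$, while $v(\Delta)=66$. So this point is not in $Z_w$, and $g_{30}$ must be a nonzero constant. Then $\sum g_dQ_d$ is a generator of degree $30$ and value at least $9$.

\subsubsection*{Step f}
The minimal orbits outside $E_8$, with their exponents, are given by \cite[Theorem 0.4 and Table 1]{PPY}.

\section{Proof of the main global result}\label{s:glob}

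\subsection{The image}
The local condition in Theorem \ref{t:glob} is clearly necessary. Conversely, suppose that $a$ satisfies it. After a choice of $\Omega^{1/2}$, Hitchin's section \cite{Hit} gives a Higgs bundle on $X\setminus\{x\}$ with invariants $a$. On the punctured disc at $x$, it is the trivial bundle with Higgs field $\epsilon(a)\,dt$. Glue it to the trivial bundle on the disc \cite{BL}, using the element of $G(\cK)$ from Proposition \ref{p:closed}. The resulting Higgs field has at most a simple pole, with residue in $\overline\bO$. This proves the first two assertions of Theorem \ref{t:glob}.

\subsection{From germs to global sections}
A curve of small genus does not carry differentials with arbitrary jets at $x$, so singularities of $Z_\bO$ do not pass formally to $\cA_\bO$. We need a way to correct a germ without leaving $Z_\bO$.

\begin{lem}\label{l:field}
For each $i$ there is a $W$-invariant rational vector field $\partial_i$ on $\ft$, whose coefficients are polynomials in the $1/\alpha$ $(\alpha\in\Phi)$, such that $\partial_iQ_j=\delta_{ij}$ whenever $d_j\le d_i$.
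\end{lem}

\begin{proof}
Let $e_0$ be the sum of the simple root vectors. For regular $\phi\in\ft$, we can write $\phi+e_0=\operatorname{Ad}(u_\phi)\phi$ with $u_\phi$ unipotent. Solving this equation one height at a time shows that the entries of $\operatorname{Ad}(u_\phi)^{-1}$ are polynomials in the $1/\alpha(\phi)$.

Let $f\in\fg$ have principal degree $1-d_i$, and let $\partial$ be the vector field whose value at $\phi$ is the $\ft$-component of $\operatorname{Ad}(u_\phi)^{-1}f$. Then
\[
(\partial Q_j)(\phi)=\tfrac{d}{ds}\big|_{s=0}\,Q_j(\phi+e_0+sf).
\]
This is a polynomial in $\phi$, homogeneous of degree $d_j-d_i$. So it is zero for $d_j<d_i$, and it equals the constant $dQ_j(e_0)(f)$ for $d_j=d_i$. The $dQ_j(e_0)$ are independent because $e_0$ is regular, so we can choose $f$ to make these constants $\delta_{ij}$. Finally, average $\partial$ over $W$.
\end{proof}

Call $c\in\cK$ \emph{global in degree $d$} if $c\,dt^d$ is the germ of a section of $\Omega^d$ which is regular away from $x$. For $g\ge2$ and $d\ge2$ we have $H^1(X,\Omega^d(-x))=0$. So every element of $\cK$ is congruent to a global one modulo $t\cO$.

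\begin{lem}\label{l:globalise}
Let $g\ge2$, let $\ini(\Delta)(\eta(0))\ne0$, and suppose that $Q_j(t^{-1}\gamma_\eta)$ is global for all $j$ with $d_j<d$. Then $\eta$ can be changed, keeping $\eta(0)$ and these series fixed, so that every $Q_i(t^{-1}\gamma_\eta)$ is global.
\end{lem}

\begin{proof}
Put $\phi=t^{-1}\gamma_\eta$. Each $\alpha(\gamma_\eta)$ has order $v(\alpha)\le1$, so each $1/\alpha(\phi)$ has order at least $0$. The ring of polynomials in the $1/\alpha$ is stable under $\partial_i$. Hence, for $c\in t\cO$, the formal flow $\exp(c\,\partial_i)$ converges at $\phi$ and moves $\phi$ by a vector of order at least $1$. By $W$-invariance the new point is $t^{-1}\gamma_{\eta'}$ for some $\eta'$, and $\eta'(0)=\eta(0)$.

The flow adds $c$ to $Q_i(\phi)$ and fixes the other $Q_j(\phi)$ with $d_j\le d_i$. Choose $c$ so that $Q_i(\phi)+c$ is global. Doing this for each $i$ with $d_i\ge d$, in order of increasing degree, proves the lemma.
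\end{proof}

\subsection{Smoothness}
The next proposition completes the proofs of Theorems \ref{t:orb} and \ref{t:glob}.

\begin{prop}\label{p:smooth}
Let $Y$ be $Z_\bO$, or $\cA_\bO$ for some curve of genus at least $2$. If $Y$ is smooth at the origin, then $\bO$ satisfies condition (i) of Theorem \ref{t:orb}.
\end{prop}

\begin{proof}
In the local case, replace $Y$ by a high truncation. Choose generators with $\sum v(Q_i)$ maximal, and put $m_i=v(Q_i)\le d_i$. Let $\lambda_i\in\bC[Y]$ be the coefficient of $t^{m_i}$ in the $i$-th coordinate, after applying $t\,\bullet$ in the global case. The ring $\bC[Y]$ is positively graded, with $\deg\lambda_i=d_i$, and it is regular at the origin. So it is a polynomial ring.

If some of the $\lambda_i$ are linearly independent modulo decomposable elements, then they are algebraically independent. By \eqref{e:lead}, so are the corresponding $\ini(Q_i)$. If this holds for all the $\lambda_i$, we are done by Lemma \ref{l:crit}.

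Otherwise, take the least $d$ for which there is a nontrivial relation
\begin{equation}\label{e:rel}
\sum_{d_i=d}c_i\lambda_i=H\quad\text{on }Y,
\end{equation}
with $H$ a polynomial in the coordinates of degree less than $d$. The $\ini(Q_j)$ with $d_j<d$ are then algebraically independent. For each such $j$, fix a series $s_j\in t^{m_j-d_j}(1+t\cO)$. In the global case, take it to be global in degree $d_j$.

Let $\eta_0\in\bC^n$ be general. By Lemma \ref{l:hensel}, there is $\eta$ with $\eta(0)=\eta_0$ and
\[
Q_j(t^{-1}\gamma_\eta)=\ini(Q_j)(\eta_0)\,s_j\qquad(d_j<d).
\]
In the global case, adjust $\eta$ by Lemma \ref{l:globalise}. In both cases we obtain a point of $Y$. Evaluating \eqref{e:rel} at these points shows that $\sum c_i\ini(Q_i)$ is a polynomial in the $\ini(Q_j)$ with $d_j<d$.

Choose $i$ with $c_i\ne0$, and take the part of this identity of degree $d$ and weight $m_i$. It gives an invariant of value greater than $m_i$ which can replace $Q_i$ as a generator. This contradicts the maximality of $\sum v(Q_i)$.
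\end{proof}

\section{Completion of the proof of the main local results}

It remains to deduce Theorem \ref{t:par}. Closedness is Proposition \ref{p:closed}. Types $A$, $B$ and $C$ then follow from the main theorem of \cite{BK}, which gives \eqref{e:main} for the closure, with the degrees of $\fl$ as exponents. The exceptional types are read off from the fourth column of Table \ref{tab:good}; the case $\fl=\fg$ is trivial.

In type $D$, put $N_j=\#\{i\ge1:r_i\ge j\}$. The Richardson orbit is the $D$-collapse of the partition whose $j$-th part is $2N_j+1$ for $j\le2s$ and $2N_j$ for $j>2s$ \cite[Ch.~7]{CMc}. For odd $j>2s$, the collapse replaces the parts $(2N_j,2N_{j+1})$ by $(2N_j-1,2N_{j+1}+1)$ if $j$ is one of the $r_i$. Otherwise it leaves two equal even parts, which are exposed when they are nonzero. Theorem \ref{t:orb} now gives the list of singular cases.

Suppose that the orbit is good. By \S\ref{s:BD}, its exponents come from those of $\mathcal B$ by raising one exponent by $1$ for each coefficient eliminated by the square conditions. To compute those of $\mathcal B$, start from the list
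\[
1,\dots,r_1,\ \dots,\ 1,\dots,r_p,\ 2,4,\dots,2s .
\]
For each odd value $j>2s$ taken by the $r_i$, replace one $j$ by $j+1$. Then halve one copy of the largest entry, to account for the Pfaffian.

Let $s>0$. If $\max r_i\le2s$, this gives the degrees of $\fl$. Otherwise the entry $2s$ occurs too often.

Let $s=0$, and put $k=\lfloor r_0/2\rfloor$. If all $r_i$ equal $2k$, the halving replaces $2k$ by $k$, and the square conditions reverse this. Otherwise the net effect of the square conditions on the first edge is to replace $k+1$ by $2k+1$. Next, one entry $2k+1$ is replaced by $2k+2$, either because $2k+1$ is one of the $r_i$ or by the square condition on the second edge. If the $r_i$ take at most one odd value, the halving turns $2k+2$ back into $k+1$, and we recover the degrees of $\fl$. If they take two or more, the entry $2k+2$ occurs too often. This proves Theorem \ref{t:par}.

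\end{document}
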